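\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\fSp}{\mathsf{fSp}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\cf}{cf}
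\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\proj}{proj}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{cons}[theo]{Construction}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{examples}[theo]{Examples}
\numberwithin{equation}{section}

\title[Picard groups of quivers over ring spectra]{Picard groups of quivers over arbitrary commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Picard group of every finite acyclic quiver $Q$ over every $\mathbb{E}_\infty$-ring $R$, connective or not. For connected $Q$, it is assembled from the Picard group of $R$, a group of outer automorphisms of the ordinary path algebra over $\pi_0R$, and the symmetries of the Auslander-Reiten quiver. In particular, the spectral and integral Picard groups agree for all $Q$.

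The computation rests on a classification of exceptional representations over $R$: locally, they are invertible twists of the classical exceptional modules, lifted to the sphere spectrum. Over an arbitrary rigid stable symmetric monoidal $\infty$-category, the same descriptions apply exactly to the objects and autoequivalences satisfying a Schur-type finiteness condition. This condition can fail for every non-Dynkin quiver.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a connected finite acyclic quiver $Q$ and a field $k$, the symmetries of $\mathsf{D}^b(kQ)$ are known. Happel \cite{Hap88} described the Auslander-Reiten quiver of this category. Miyachi and Yekutieli \cite{MY01} then showed that the derived Picard group is a semidirect product of a group of outer automorphisms of $kQ$ and a group $G_Q$ of permutations of the non-regular part of that quiver. Both arguments need the ground field, which supplies Krull-Schmidt decompositions and almost split triangles.

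Abstract representation theory replaces the field by a stable homotopy theory. For an $\mathbb{E}_\infty$-ring $R$, the derived Picard group becomes the group $\Pic_R(Q)$ of $R$-linear autoequivalences of $\Mod_R^Q$. Over the sphere spectrum this is the \emph{spectral Picard group} $\Pic_\Sp(Q)$. Groth and \v{S}\v{t}ov\'i\v{c}ek \cite{GS16} proved that $\Pic_\Sp(Q)\to\Pic_{\mathcal{D}(k)}(Q)$ is a split epimorphism in Dynkin type $A$, and S\'anchez \cite{San25} extended this to all trees. More generally, he constructed for every $Q$ a homomorphism
\[
\varphi\colon G_Q\longrightarrow \Pic_R(Q),
\]
and showed that it is a split monomorphism when $R$ maps to a field. These results bound the Picard group from below. For trees, \cite[Conjecture 7.14]{San25} predicts that the bound is attained over the sphere and over the integers.

We determine $\Pic_R(Q)$ with no hypothesis on $R$ or on the acyclic quiver $Q$. Put $A=\pi_0R$, let $\sigma\in G_Q$ correspond to the suspension, and write $C(A,I)$ for the locally constant functions $\Spec A\to I$. For connected $Q$ there is an exact sequence
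\begin{equation}\label{eq:intro}
1\longrightarrow \Pic(R)\times\Out_Q(A)\longrightarrow \Pic_R(Q)\longrightarrow C(A,G_Q/\langle\sigma\rangle)\longrightarrow 1
\end{equation}
(Theorem \ref{theo:main}). Here $\Out_Q(A)$ is an explicit group of outer automorphisms of the path algebra $AQ$, twisted by line bundles. The sequence splits if $Q$ is not Dynkin, and it describes a central product if $Q$ is Dynkin. Disconnected quivers reduce to connected ones (Remark \ref{rema:disconnected}). Some consequences follow.
\begin{enumerate}
\item[(a)] If $R$ is connective, then $\Pic_R(Q)$ is the derived Picard group of $AQ$ over $A$ (Corollary \ref{coro:connective}).
\item[(b)] We have $\Pic_\Sp(Q)\cong\Out_Q(\Z)\rtimes G_Q$, and we decide exactly when this agrees with the derived Picard group over a given field (Corollary \ref{coro:spectral}). The conjecture above is the case of trees.
\item[(c)] If $R\neq0$ and $\Mod_R^Q\simeq\Mod_R^{Q'}$ linearly over $R$, then $Q$ and $Q'$ are related by reflections (Corollary \ref{coro:morita}).
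\end{enumerate}

An autoequivalence sends projectives to exceptional objects, so the main task is to classify the latter. Crawley-Boevey \cite{CB96,CB23} classified exceptional lattices over commutative rings by reducing to residue fields. A nonconnective ring spectrum need not map to any field. We nevertheless obtain, for all $R$ and $Q$, a bijection
\begin{equation}\label{eq:intro-exc}
\{\text{exceptional objects of }\Perf(R)^Q\}/\!\simeq\ \ \cong\ \ \Pic(R)\times C(A,\{\text{real Schur roots of }Q\})
\end{equation}
(Theorem \ref{theo:exc}).

It is natural to ask whether \eqref{eq:intro} and \eqref{eq:intro-exc} hold with $\Perf(R)$ replaced by any rigid stable symmetric monoidal $\infty$-category. They do not: both fail for every non-Dynkin quiver (Proposition \ref{prop:sharp}). Our theorems are stated in this generality and say exactly which objects and autoequivalences have the expected form. They are those whose values are \emph{locally bounded}, a condition on the symmetric group actions on tensor powers. We do not classify the remaining ones.

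Our substitute for a residue field is a real-valued multiplicative rank function, in the sense of Chuang and Lazarev \cite{CL21}. We obtain it from Strassen's spectral theorem \cite{Str88}. Boundedness is a variant of Deligne's Schur-finiteness \cite{Del02}; related conditions and their permanence properties are studied in \cite{Hys26,ISF26}. We measure it by inductive systems of symmetric group representations, as in \cite{Cou24}, and our use of $p$-cores goes back to J.~Smith \cite[Appendix C]{Rav92}. The rank forces the structure map of a rigid representation of $A_2$ to behave like an injection or a surjection (Proposition \ref{prop:dichotomy}). This is enough to adapt the reduction algorithm of Derksen and Weyman \cite{DW02} to real dimension vectors.

The paper is organized as follows. Section \ref{sec:prelim} recalls the classical input and lifts exceptional modules to the sphere spectrum. Section \ref{sec:ranks} constructs ranks, and Section \ref{sec:exc} uses them to classify exceptional representations. In Section \ref{sec:action} we show that linear equivalences induce isomorphisms of repetitive quivers. Section \ref{sec:picard} computes the Picard groups and gives the counterexample.

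\section{Preliminaries on linear representations}\label{sec:prelim}

\subsection{Coefficients}
A \emph{coefficient category} is an essentially small, idempotent complete, stable symmetric monoidal $\infty$-category $\K$ in which $\otimes$ is exact in each variable and every object $V$ has a dual $V^\vee$. The main examples are the categories $\Perf(R)$ of perfect modules, including $\fSp=\Perf(\Sph)$. We suppress the canonical functor $\fSp\to\K$ from the notation.

We write $A=\pi_0\End(\one)$, $\Pic(\K)$ for the group of invertible objects, and $V^m$ for a direct sum of $m$ copies of $V$. A decomposition $\one\simeq\bigoplus_j\one_j$ amounts to a finite partition of $\Spec A$ into open sets. It splits $\K$ into a product of coefficient categories, which we call \emph{pieces}. We call $\K$ \emph{local} if $\K\ne0$ and a tensor product of nonzero objects is always nonzero.

\begin{fact}[\cite{Bal05,Bal07,Bal10}]\label{fact:balmer}
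Let $\K$ be a coefficient category.
\begin{enumerate}
\item The prime thick tensor ideals $\pp$ of $\K$ form a quasi-compact space in which the sets $\{\pp\mid V\in\pp\}$ are open. An object lying in every prime is zero.
\item Every finite partition of this space into open sets is given by the supports of the summands in a decomposition $\one\simeq\bigoplus_j\one_j$.
\item The idempotent completion $\K_\pp$ of $\K/\pp$ is local, and $\K\to\K_\pp$ has kernel $\pp$.
\item If $\K$ is local, then $A$ is a local ring.
\end{enumerate}
\end{fact}

For the monoidal structure on the $\infty$-categorical quotient, see \cite[Theorem I.3.6]{NS18}.

\subsection{Representations}
All quivers are finite and acyclic. For $X,Y\in\K^Q$, let $[X,Y]\in\K$ represent the functor $V\mapsto\mathsf{map}(V\otimes X,Y)$. Since $Q$ is freely generated by its arrows, there is a natural fiber sequence
\begin{equation}\label{eq:standard}
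[X,Y]\longrightarrow C^0(X,Y):=\bigoplus_{v}X_v^\vee\otimes Y_v\xrightarrow{\ \partial_{X,Y}\ }C^1(X,Y):=\bigoplus_{a\colon v\to w}X_v^\vee\otimes Y_w,
\end{equation}
where $\partial(f)_a=Y_af_v-f_wX_a$. Hence $[-,-]$ commutes with change of coefficients, and $[V\otimes X,W\otimes Y]\simeq V^\vee\otimes W\otimes[X,Y]$. Freeness also implies that diagrams of shape $Q$ in a homotopy category, and isomorphisms between them, lift to coherent ones \cite[Remark 3.2]{San25}. The Euler form on $\mathbb{R}^{Q_0}$ is
\[
\langle x,y\rangle=\sum_v x_vy_v-\sum_{a\colon v\to w}x_vy_w .
\]

Let $P_v=v_!\one$ and $I_v=v_*\one$, and let $S_v$ have value $\one$ at $v$ and $0$ elsewhere. Then $[P_v,X]\simeq X_v$. A $\K$-linear exact functor $F\colon\K^Q\to\K^{Q'}$, called \emph{linear} for short, is the same as a diagram $(FP_v)_v\colon Q^{\mathrm{op}}\to\K^{Q'}$. It is fully faithful if and only if it induces equivalences on all $[P_w,P_v]$. We write $\Pic_\K(Q)$ for the group of linear autoequivalences of $\K^Q$ up to equivalence. For $\K=\Perf(R)$, passing to compact objects identifies it with the group $\Pic_R(Q)$ of \cite[Definition 7.1 and Remark 7.4]{San25}.

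An object $X$ is \emph{exceptional} if $\one\to[X,X]$ is an equivalence. A sequence $(X_1,\dots,X_r)$ of such objects is \emph{exceptional} if $[X_j,X_i]=0$ for $j>i$.

\subsection{Root representations}
We start from the situation over a field $k$.

\begin{fact}\label{fact:field}
\begin{enumerate}
\item An exceptional object of $\mathsf{D}^b(kQ)$ is a shift of a module, and an exceptional module is determined by its dimension vector.
\item If $(M,N)$ is an exceptional pair of modules, then every nonzero map $M\to N$ is injective or surjective \cite[Lemma 4.1]{HR82}.
\item An injection $M\to M'$ induces a surjection $\Ext^1(M',N)\to\Ext^1(M,N)$. A surjection $N'\to N$ induces a surjection $\Ext^1(M,N')\to\Ext^1(M,N)$.
\end{enumerate}
\end{fact}

By (2) and (3), for an exceptional pair of modules at least one of $\Hom(M,N)$ and $\Ext^1(M,N)$ vanishes. The dimension vectors of exceptional $\C Q$-modules are the \emph{real Schur roots}.

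\begin{defi}
A \emph{lattice} is an object $E\in\fSp^Q$ with $E_v\simeq\Sph^{e_v}$ for all $v$; we put $\dv E=(e_v)_v$. A \emph{root representation} is an exceptional lattice. We write $\mathcal{R}_Q$ for the set of root representations up to equivalence.
\end{defi}

Lattices are closed under extensions because $\pi_{-1}\Sph=0$.

\begin{lemm}\label{lemm:roots}
\begin{enumerate}
\item Every exceptional object of $\fSp^Q$ is a shift of a root representation.
\item The map $\dv$ is a bijection from $\mathcal{R}_Q$ to the set of real Schur roots.
\item Let $(E,E')$ be an exceptional pair of root representations and $m=\langle\dv E,\dv E'\rangle$. Then $[E,E']\simeq\Sph^m$ if $m\geq0$, and $[E,E']\simeq\Sigma^{-1}\Sph^{-m}$ if $m<0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that the homology of a finite spectrum over every prime field is concentrated in one fixed degree $t$. Then its integral homology is free and concentrated in degree $t$, so it is a sum of $t$-spheres. We use this repeatedly.

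(1) If $E$ is exceptional, then $k\otimes E$ is a nonzero module placed in some degree $t_k$. Rational homology in degree $t$ forces mod $p$ homology in degree $t$. Hence $t_k=t_{\mathbb{Q}}$ for all prime fields $k$.

(2) If $\dv E=\dv E'$, then $k\otimes E\cong k\otimes E'$ for all prime fields $k$. So $[E,E']\simeq\Sph$. A generator is an isomorphism over every prime field, hence an equivalence. Conversely, every real Schur root is the rank vector of an exceptional representation by free abelian groups \cite[Theorem B]{CB23}. Realizing its matrices by maps of spheres gives a root representation.

(3) The homology of $[E,E']$ over a field has Euler characteristic $m$. It is concentrated in degree $0$ or in degree $-1$.
\end{proof}

\subsection{Meshes}
The \emph{Serre functor} $\nu$ is the linear autoequivalence of $\K^Q$ with $\nu P_v=I_v$. It satisfies $[Y,\nu X]\simeq[X,Y]^\vee$ naturally. Put $\tau=\Sigma^{-1}\nu$. If $X$ is exceptional, then $[X,\nu X]\simeq\one$, and we let $\theta X$ be the fiber of a generator $X\to\nu X$. Thus there is a cofiber sequence
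\[
\tau X\longrightarrow\theta X\longrightarrow X.
\]
On objects, $\tau$ and $\theta$ commute with change of coefficients. By the Yoneda lemma they also commute with all linear equivalences, including twists by invertible objects.

\begin{nota}
Let $\Delta=\Delta_Q$ be the repetitive quiver of $Q^{\mathrm{op}}$. Its vertices are the symbols $\tau^nv$ with $n\in\Z$ and $v\in Q_0$. The arrows ending at $\tau^nv$ are one arrow from $\tau^nw$ for each arrow $v\to w$ of $Q$, and one arrow from $\tau^{n+1}u$ for each arrow $u\to v$ of $Q$.

For $x=\tau^nv$ put $P_x=\tau^nP_v\in\fSp^Q$, and let $\bar x\in\mathcal{R}_Q$ be the root representation which is a shift of $P_x$. The elements $\bar x$ are called \emph{transjective}. An \emph{isomorphism} $\Delta_Q\to\Delta_{Q'}$ is a bijection on vertices that commutes with $\tau$ and preserves the number of arrows between any two vertices.
\end{nota}

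\begin{lemm}\label{lemm:mesh}
For every vertex $x$ of $\Delta$ we have $\theta P_x\simeq\bigoplus_{y\to x}P_y$.
\end{lemm}

\begin{proof}
We may take $x=v\in Q_0$. The generator factors as $P_v\to S_v\to I_v$, which gives a cofiber sequence
\[
\bigoplus_{v\to w}P_w\longrightarrow\theta P_v\longrightarrow\bigoplus_{u\to v}\Sigma^{-1}I_u .
\]
It splits because $\pi_{-2}[I_u,P_w]=0$ by \eqref{eq:standard}.
\end{proof}

\begin{fact}[\cite{Hap88,Ker89}]\label{fact:happel}
Let $Q$ be connected. The objects $\C\otimes P_x$ are pairwise non-isomorphic.
\begin{enumerate}
\item If $Q$ is Dynkin, they are all the indecomposables of $\mathsf{D}^b(\C Q)$. Hence $\Sigma P_x\simeq P_{\sigma x}$ for some $\sigma\in\Aut(\Delta)$.
\item If $Q$ is not Dynkin, no two of them are shifts of each other, and $\C\otimes\tau^{-n}P_v$ is a module for $n\geq0$. The indecomposable modules that are not shifts of any $\C\otimes P_x$ are the regular ones, and $\tau$ permutes them.
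\item For regular modules $M$ and $N$, the dimension of $\Hom(M,\tau^{-n}N)$ is bounded for $n\geq0$. It is periodic in the tame case and eventually zero in the wild case.
\end{enumerate}
\end{fact}

In the Dynkin case put $G_Q=\Aut(\Delta)$; then $\sigma$ is central \cite[Lemma 3.4]{MY01}. Otherwise put $G_Q=\Aut(\Delta)\times\langle\sigma\rangle$, with $\sigma$ of infinite order. This is the group $\Aut^0_{\mathsf{tr},\sigma}(\Gamma_Q^{\mathrm{irr}})$ of \cite{San25}. We write $\overline G_Q=G_Q/\langle\sigma\rangle$.

\begin{fact}[{\cite[Corollary 6.13, Lemma 6.15 and Proposition 7.10]{San25}}]\label{fact:sanchez}
For connected $Q$ there is a homomorphism $\varphi\colon G_Q\to\Pic_\Sp(Q)$ such that $\C\otimes\varphi_f(P_x)\cong\C\otimes P_{f(x)}$ for $f\in\Aut(\Delta)$. In the non-Dynkin case, $\varphi_\sigma=\Sigma$.
\end{fact}

By Lemma \ref{lemm:roots}, we have $\varphi_f(P_x)\simeq P_{f(x)}$ over $\Sph$, and therefore over every $\K$.

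\section{Ranks on local coefficients}\label{sec:ranks}

This section provides the numerical tool for the rest of the paper.

\begin{defi}
A \emph{rank} on a coefficient category $\K$ is a function $d$ from equivalence classes of objects to $\mathbb{R}_{\geq0}$ such that:
\begin{enumerate}
\item $d(\one)=1$, $d(U\oplus V)=d(U)+d(V)$, $d(U\otimes V)=d(U)d(V)$ and $d(V^\vee)=d(V)$;
\item $d(V)\leq d(U)+d(W)$ for every cofiber sequence $U\to V\to W$;
\item $d(V)\geq1$ for every $V\neq0$.
\end{enumerate}
\end{defi}

A category with a rank is local. Invertible objects have rank $1$, so $d(\Sigma V)=d(V)$. Hence the rank of each term in a cofiber sequence is at most the sum of the other two.

\subsection{Bounded objects}
Let $\K$ be local, and let $p\geq0$ be the characteristic of the residue field of $A$. Put $\Lambda=\Z_{(p)}$, with residue field $\FF$. Then $h\K$ is $\Lambda$-linear.

\begin{cons}
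Let $G$ be a product of symmetric groups. Both $\mathbb{Q}$ and $\FF$ are splitting fields for $G$, and the simple $\FF G$-modules $D$ are self-dual \cite{JK81}. Each $D$ has a projective cover $\Lambda Ge_D$, where $e_D\in\Lambda G$ is an idempotent \cite[Theorem 30.18]{CR81}. For an object $M$ of $h\K$ with a $G$-action, put
\[
\cf(M)=\{D\mid e_DM\neq0\}.
\]
For an $\FF G$-module, the same formula gives the set of composition factors. For $V\in\K$ put
\[
\Sch(V)=\bigl(\cf(V^{\otimes n})\bigr)_{n\geq0},
\]
where $\Sym_n$ permutes the factors. We use the same notation for super vector spaces over $\FF$.
\end{cons}

\begin{lemm}\label{lemm:sch}
\begin{enumerate}
\item $\Sch(U\oplus V)$ and $\Sch(U\otimes V)$ are determined by $\Sch(U)$ and $\Sch(V)$. The rules preserve inclusions and are the same as for super vector spaces.
\item $\Sch(V^\vee)=\Sch(V)$.
\item $\Sch(V)\subseteq\Sch(U\oplus W)$ for every cofiber sequence $U\to V\to W$.
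\item $\Sch(L\oplus\Sigma L)=\Sch(\FF^{1|1})$ for every invertible $L$.
\item $\Sch(U)\subseteq\Sch(U\otimes V\otimes V^\vee)$ for every $V\neq0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $e_DM=\Hom_G(\Lambda Ge_D,M)$. Inducing or restricting a projective cover gives a sum of projective covers, with multiplicities determined by Frobenius reciprocity. It follows that $\cf(\Res M)$ and $\cf(\Ind M)$ consist of the composition factors of the modules $\Res D$ and $\Ind D$, respectively, for $D\in\cf(M)$. Also
\[
(e_D\otimes e_{D'})(M\otimes M')=e_DM\otimes e_{D'}M'.
\]
Since $\K$ is local, $\cf(M\boxtimes M')$ therefore consists of the $D\boxtimes D'$ with $D\in\cf(M)$ and $D'\in\cf(M')$. Now use
\[
(U\oplus V)^{\otimes n}=\bigoplus_j\Ind_{\Sym_j\times\Sym_{n-j}}^{\Sym_n}\bigl(U^{\otimes j}\boxtimes V^{\otimes(n-j)}\bigr),\qquad
(U\otimes V)^{\otimes n}=\Res_{\Sym_n}^{\Sym_n\times\Sym_n}\bigl(U^{\otimes n}\boxtimes V^{\otimes n}\bigr).
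\]

(2) A permutation $g$ acts on $(V^\vee)^{\otimes n}$ by the transpose of $g^{-1}$, and each $D$ is self-dual.

(3) View $U\to V$ as a filtered object. Its $n$-th tensor power is a finite filtration of $V^{\otimes n}$ with a $\Sym_n$-action and associated graded $(U\oplus W)^{\otimes n}$. If $e_D$ is zero on the associated graded, then it is nilpotent on $V^{\otimes n}$, hence zero.

(4) Transpositions act on $L^{\otimes n}$ by the symmetry $\epsilon\in A^\times$ of $L\otimes L$. So $e_D$ acts by an idempotent of the local ring $A$, which is determined by its residue. The residue of $\epsilon$ is $\pm1$, so $\Sch(L)$ is that of an even or an odd line. Replacing $L$ by $\Sigma L$ changes the sign of $\epsilon$. Now apply (1).

(5) Coevaluation gives an equivariant map $U^{\otimes n}\to(U\otimes V\otimes V^\vee)^{\otimes n}$. It becomes a split monomorphism after tensoring with $V^{\otimes n}$. If $e_D$ kills the target, then $e_DU^{\otimes n}\otimes V^{\otimes n}=0$, and so $e_DU^{\otimes n}=0$.
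\end{proof}

\begin{defi}
Write $U\preceq V$ if $\Sch(U\oplus\Sigma U)\subseteq\Sch(V\oplus\Sigma V)$. We call $V$ \emph{bounded} if $V\preceq\one^m$ for some $m$. An object of an arbitrary coefficient category is \emph{locally bounded} if its image in every $\K_\pp$ is bounded.
\end{defi}

\begin{theo}\label{theo:rank}
Let $\K$ be local. The bounded objects form a thick subcategory $\K^b$, which is closed under tensor products and duals and contains all invertible objects. The coefficient category $\K^b$ admits a rank.
\end{theo}

The proof uses the following theorem; see also \cite[Chapter 2]{Zui18}.

\begin{fact}[Strassen \cite{Str88}]\label{fact:strassen}
Let $S$ be a commutative semiring with a preorder $\preceq$ compatible with addition and multiplication. Assume that $\preceq$ induces the usual order on $\mathbb{N}$, and that for all $a$ and all $b\neq0$ there is $n\in\mathbb{N}$ with $a\preceq nb$. Then there is a monotone semiring homomorphism $S\to\mathbb{R}_{\geq0}$.
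\end{fact}

\begin{proof}[Proof {\normalfont(of Theorem \ref{theo:rank})}]
Retracts are smaller for $\preceq$. By Lemma \ref{lemm:sch}, the preorder is compatible with $\oplus$ and $\otimes$. The lemma also gives
\[
V^\vee\preceq V,\qquad L\preceq\one,\qquad \one\preceq V\otimes V^\vee\ \ (V\neq0),
\]
for invertible $L$, and $V\preceq U\oplus W$ for cofiber sequences $U\to V\to W$. This proves the first assertion.

We apply Fact \ref{fact:strassen} to the semiring of equivalence classes of bounded objects. If $U\preceq\one^m$ and $0\neq V\preceq\one^{m'}$, then $U\preceq(V\otimes V^\vee)^m\preceq V^{mm'}$. It remains to show that $\one^m\preceq\one^{m'}$ implies $m\leq m'$.

Assume that $\one^m\preceq\one^{m'}$, that is, $\Sch(\FF^{m|m})\subseteq\Sch(\FF^{m'|m'})$. Put $\ell=p$ if $p>0$ and $\ell=2$ otherwise, and consider the partition
\[
\lambda=(\ell-1)\cdot(m,m-1,\dots,1)
\]
of $n=|\lambda|$. Its first-column hook lengths are $\ell-1,2\ell-1,\dots,m\ell-1$, so it is an $\ell$-core. Hence its Specht lattice is the projective cover of a simple module $D$ \cite{JK81}. Consequently $D$ occurs in $(\FF^{a|a})^{\otimes n}$ if and only if the rational Specht module occurs in $(\mathbb{Q}^{a|a})^{\otimes n}$. By the hook theorem \cite{BR87}, this happens if and only if $\lambda_{a+1}\leq a$.

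This condition holds for $a=m$, so it holds for $a=m'$. Thus $m-m'\leq\lambda_{m'+1}\leq m'$, and $m\leq2m'$. The same argument applied to tensor powers gives $m^j\leq2m'^{\,j}$ for all $j\geq1$. Hence $m\leq m'$.

The resulting homomorphism $d$ is a rank by the inequalities in the first paragraph. In particular, $d(V)^2=d(V\otimes V^\vee)\geq1$ for $V\neq0$.
\end{proof}

\begin{coro}\label{coro:perf}
For every $\mathbb{E}_\infty$-ring $R$, all objects of $\Perf(R)$ are locally bounded.
\end{coro}

\begin{proof}
The unit generates $\Perf(R)$ as a thick subcategory.
\end{proof}

\subsection{Monic and epic morphisms}
Let $\K$ have a rank $d$. Following \cite{CL21}, for $f\colon U\to V$ put
\[
\rho(f)=\tfrac12\bigl(d(U)+d(V)-d(\cof f)\bigr).
\]
Then $0\leq\rho(f)\leq\min(d(U),d(V))$. We call $f$ \emph{monic} if $\rho(f)=d(U)$, that is, if $d(\cof f)=d(V)-d(U)$. We call it \emph{epic} if $\rho(f)=d(V)$, that is, if $d(\cof f)=d(U)-d(V)$. Both properties are preserved by direct sums and by tensoring with an object, and duality exchanges them.

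\begin{lemm}\label{lemm:epic}
Let $f\colon U\to V$ and $g\colon V\to W$.
\begin{enumerate}
\item If $gf$ is monic, so is $f$. If $gf$ is epic, so is $g$.
\item If $f$ and $g$ are epic, so is $gf$.
\item If $V\neq0$, the coevaluation $\one\to V^\vee\otimes V$ is monic.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The cofiber sequence $V\to W\oplus\cof f\to\cof(gf)$ gives
\[
d(W)+d(\cof f)\leq d(V)+d(\cof(gf)),
\]
which says that $\rho(gf)\leq\rho(f)$. Dually, $\rho(gf)\leq\rho(g)$.

(2) We have $d(\cof(gf))\leq d(\cof f)+d(\cof g)=d(U)-d(W)$, and the reverse inequality always holds.

(3) The coevaluation becomes a split monomorphism after tensoring with $V$, and this multiplies $\rho$ by $d(V)>0$.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $f\colon U\to V$, and suppose that
\[
\partial_f=(U^\vee\otimes f,\,-f^\vee\otimes V)\colon\ (U^\vee\otimes U)\oplus(V^\vee\otimes V)\longrightarrow U^\vee\otimes V
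\]
is epic. Then $f$ is monic or epic.
\end{prop}

\begin{proof}
Put $u=d(U)$, $v=d(V)$ and $c=d(\cof f)$. Consider the square $f^\vee\otimes f$, and let $B$ be the pushout of
\[
U^\vee\otimes U\longleftarrow V^\vee\otimes U\longrightarrow V^\vee\otimes V .
\]
Then $B$ is the cofiber of a map $V^\vee\otimes U\to(U^\vee\otimes U)\oplus(V^\vee\otimes V)$. Up to signs and symmetries this map is the dual of $\partial_f$, so it is monic. Hence $d(B)=u^2+v^2-uv$.

The comparison map $B\to U^\vee\otimes V$ has cofiber $\cof(f^\vee)\otimes\cof(f)$, which has rank $c^2$. It is epic, because $\partial_f$ factors through it. Therefore $c^2=d(B)-uv=(u-v)^2$, and $c=|u-v|$.
\end{proof}

\section{Exceptional representations}\label{sec:exc}

The aim of this section is the following classification. By Corollary \ref{coro:perf}, it covers all exceptional objects of $\Perf(R)^Q$.

\begin{theo}\label{theo:exc}
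Let $\K$ be a coefficient category, $Q$ a finite acyclic quiver, and $X\in\K^Q$ exceptional. The following are equivalent.
\begin{enumerate}
\item The values of $X$ are locally bounded.
\item There are an invertible object $L$, a decomposition $\one\simeq\bigoplus_j\one_j$ and root representations $E_j$ such that $X\simeq L\otimes\bigoplus_j\one_j\otimes E_j$.
\end{enumerate}
Such objects are classified up to equivalence by $\Pic(\K)\times C(A,\mathcal{R}_Q)$.
\end{theo}

Until Subsection \ref{subsec:gluing}, we assume that $\K$ has a rank $d$.

\subsection{Rigid representations}
Put $\ud X=(d(X_v))_v\in\mathbb{R}^{Q_0}$. By \eqref{eq:standard},
\[
d[X,Y]\geq|\langle\ud X,\ud Y\rangle|,
\]
and $d[X,Y]=\langle\ud X,\ud Y\rangle$ if and only if $\partial_{X,Y}$ is epic. We call $X$ \emph{rigid} if $\partial_{X,X}$ is epic. The second part of the next lemma is an analogue of Mukai's lemma.

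\begin{lemm}\label{lemm:rigid}
\begin{enumerate}
\item Exceptional objects are rigid.
\item Let $X'\to X\to X''$ be a cofiber sequence with $\ud X=\ud X'+\ud X''$ and $[X',X'']=0$. If $X$ is rigid, so are $X'$ and $X''$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Choose $v$ with $X_v\neq0$. The composite $\one\simeq[X,X]\to C^0(X,X)\to X_v^\vee\otimes X_v$ is the coevaluation. So $\one\to C^0(X,X)$ is monic by Lemma \ref{lemm:epic}, and $d(C^0)-d(C^1)=1$.

(2) The maps $X_v\to X''_v$ are epic, hence so is $C^1(X,X)\to C^1(X,X'')$. Its composite with $\partial_{X,X}$ is epic and factors through $\partial_{X,X''}$. Thus $\partial_{X,X''}$ is epic. The hypothesis $[X',X'']=0$ gives $[X'',X'']\simeq[X,X'']$ and $\langle\ud X',\ud X''\rangle=0$. Therefore
\[
d[X'',X'']=\langle\ud X,\ud X''\rangle=\langle\ud X'',\ud X''\rangle .
\]
For $X'$, argue in the same way with the epic map $C^1(X,X)\to C^1(X',X)$ and the equivalence $[X',X']\simeq[X',X]$.
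\end{proof}

\begin{defi}
A \emph{tight filtration} of $X$ is a filtration $0=X^{r+1}\to X^r\to\dots\to X^1=X$ with $X^i/X^{i+1}\simeq W_i\otimes E_i$, such that all $W_i\in\K$ are nonzero, $(E_1,\dots,E_r)$ is an exceptional sequence of root representations, and
\[
\ud X=\sum_id(W_i)\,\dv E_i .
\]
Its \emph{weight} is $\sum_id(W_i)$.
\end{defi}

For any filtration with these quotients, the inequality $\leq$ holds in the displayed formula at each vertex. So equality for $X$ forces equality for every subquotient $X^i/X^j$. By Lemma \ref{lemm:rigid}(2), these subquotients are rigid if $X$ is.

\subsection{Kronecker quivers}
Let $K_m$ be the quiver with $m\geq1$ arrows from a vertex $1$ to a vertex $0$.

\begin{lemm}\label{lemm:kronecker}
Let $Y\in\K^{K_m}$ be rigid, with $Y_0\neq0$ and $Y_1\neq0$. Then $Y$ has a tight filtration of weight at most $d(Y_0)+d(Y_1)-1$.
\end{lemm}

\begin{proof}
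Pointwise duality exchanges the two vertices. It preserves rigidity, tight filtrations and their weights. So we may assume $d(Y_1)\leq d(Y_0)$.

Reflection at the sink \cite[Corollary 4.13]{San25} gives a linear autoequivalence $s$ of $\K^{K_m}$, defined over $\Sph$. For $t\geq1$, write $s^{t-1}Y=(Y_t\rightrightarrows Y_{t-1})$, and let $f_t\colon Y_t^m\to Y_{t-1}$ be the sum of the structure maps. Then $Y_{t+1}=\fib(f_t)$. Put $y_t=d(Y_t)$ and $\bar s(a,b)=(ma-b,a)$. The map $\bar s$ preserves the quadratic form $a^2+b^2-mab$.

Suppose that $s^{t-1}Y$ is rigid and $y_t\leq y_{t-1}\leq y_0$; this holds for $t=1$. The map $\partial$ of $s^{t-1}Y$ factors through $\partial_{f_t}$, by way of the diagonal $Y_t^\vee\otimes Y_t\to(Y_t^m)^\vee\otimes Y_t^m$. By Proposition \ref{prop:dichotomy}, $f_t$ is monic or epic.

If $f_t$ is not monic, then $Y_{t+1}\neq0$ and $(y_{t+1},y_t)=\bar s(y_t,y_{t-1})$. Since $[s^tY,s^tY]\simeq[Y,Y]$, it follows that $s^tY$ is rigid. Moreover
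\[
1\leq d[Y,Y]=y_t^2+y_{t-1}^2-my_ty_{t-1}=y_t^2-y_{t-1}y_{t+1},
\]
and therefore $y_{t+1}\leq y_t-1/y_0$. This cannot continue forever, so there is a first $t\geq1$ for which $f_t$ is monic. Note that $Y_t\neq0$. If $m=1$, then $t=1$, because an epic map $f_1$ with $y_1\leq y_0$ is also monic.

Put $W=\cof(f_t)$. There is a cofiber sequence $Y_t\otimes P_1\to s^{t-1}Y\to W\otimes P_0$. Since $f_t$ is monic,
\[
(y_t,y_{t-1})=y_t\cdot(1,m)+d(W)\cdot(0,1).
\]
Put $N_j=s^{-j}P_0$, so that $N_1=P_1$. Applying $s^{1-t}$ and $\bar s^{1-t}$, we obtain
\[
Y_t\otimes N_t\longrightarrow Y\longrightarrow W\otimes N_{t-1},\qquad \ud Y=y_t\,n_t+d(W)\,n_{t-1},
\]
where $n_j=\bar s^{-j}(0,1)$ is the vector of Euler characteristics of $N_j$.

For $0\leq j\leq t$, the vector $n_j$ is nonnegative, and its entries sum to at least $2$ if $j\geq1$. By Lemma \ref{lemm:roots}, $N_j$ is a shift of a root representation of dimension vector $n_j$. We absorb the shifts into $Y_t$ and $W$, and omit the second term if $W=0$. This gives a tight filtration. Summing entries gives $y_0+y_1\geq2y_t+d(W)$. So the weight $y_t+d(W)$ is at most $y_0+y_1-1$.
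\end{proof}

\subsection{The reduction}

\begin{prop}\label{prop:local}
If $\K$ has a rank, then every exceptional $X\in\K^Q$ is equivalent to $L\otimes E$, with $L$ invertible and $E\in\mathcal{R}_Q$ uniquely determined.
\end{prop}

\begin{proof}
Order the vertices so that arrows increase. Filtering $X$ by vertices and discarding zero terms gives a tight filtration with quotients $X_v\otimes S_v$. We show that a tight filtration of length $r\geq2$ can be replaced by one whose weight is smaller by at least $1$. Weights are positive, so we eventually reach $r=1$, that is, $X\simeq L\otimes E$. Then $L^\vee\otimes L\simeq[X,X]\simeq\one$, so $L$ is invertible. Finally, $\ud X=\dv E$ determines $E$.

Let $r\geq2$, and put $w_i=d(W_i)$, $e_i=\dv E_i$ and $M_i=\C\otimes E_i$.

\emph{Step 1: we may assume $\langle e_i,e_{i+1}\rangle<0$ for some $i$.} This step follows \cite{DW02}. Since $X$ is rigid,
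\[
1=\langle\ud X,\ud X\rangle=\sum_iw_i^2+\sum_{i<j}w_iw_j\langle e_i,e_j\rangle .
\]
As all $w_i\geq1$, there is a pair $i<j$ with $\langle e_i,e_j\rangle<0$.

If $[E_a,E_{a+1}]=0$, then $X^a/X^{a+2}$ splits, and we may exchange these two terms. This preserves tightness and weight. Among all filtrations obtained by such exchanges, choose one together with a pair $i<j$ as above for which $j-i$ is minimal. Suppose that $j>i+1$.

Let $i\leq a<b\leq j$ with $(a,b)\neq(i,j)$. By minimality and Lemma \ref{lemm:roots}(3), we have $\Ext^1(M_a,M_b)=0$, and $[E_a,E_b]\neq0$ if and only if $\Hom(M_a,M_b)\neq0$. Minimality also gives $[E_i,E_{i+1}]\neq0$. Likewise, for every $i<a<j$ there is $a<b\leq j$ with $[E_a,E_b]\neq0$, since otherwise $E_a$ could be moved past $E_j$. Thus there is a chain of nonzero maps
\[
M_i=M_{a_0}\longrightarrow M_{a_1}\longrightarrow\dots\longrightarrow M_{a_t}=M_j,\qquad a_0<a_1<\dots<a_t,\quad t\geq2 .
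\]

We now use Fact \ref{fact:field}. Each map is injective or surjective, and none is bijective. A surjection cannot be followed by an injection, since the composite would be nonzero and neither injective nor surjective. The first map is not injective, since $\Ext^1(M_{a_1},M_j)=0$ and $\Ext^1(M_i,M_j)\neq0$. So all the maps are surjective. But then $\Ext^1(M_i,M_{a_{t-1}})=0$ surjects onto $\Ext^1(M_i,M_j)$, a contradiction. Hence $j=i+1$.

\emph{Step 2: lowering the weight.} We have $[E_i,E_{i+1}]\simeq\Sigma^{-1}\Sph^m$ with $m\geq1$. A basis of $\pi_0\Sigma[E_i,E_{i+1}]$ defines a universal extension $E_{i+1}^m\to P\to E_i$ in $\fSp^Q$. Applying $[-,E_{i+1}]$, $[E_{i+1},-]$ and $[-,E_i]$ gives
\[
[P,E_{i+1}]=0,\qquad [E_{i+1},P]\simeq\Sph^m,\qquad [P,P]\simeq[P,E_i]\simeq\Sph .
\]
The $m$ maps $E_{i+1}\to P$ therefore define a fully faithful linear functor $\Phi\colon\K^{K_m}\to\K^Q$ with $\Phi(P_0)=E_{i+1}$ and $\Phi(P_1)=P$. It is defined over $\Sph$, and $\Phi(S_1)\simeq E_i$. It sends a root representation with values of dimension $a$ at $1$ and $b$ at $0$ to a root representation of dimension vector $ae_i+be_{i+1}$.

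The subquotient $X^i/X^{i+2}$ is equivalent to $\Phi(Y)$ for some $Y$ with $Y_1\simeq W_i$ and $Y_0\simeq W_{i+1}$. This subquotient is rigid, so
\[
d[Y,Y]=w_i^2+w_{i+1}^2-mw_iw_{i+1}.
\]
Hence $Y$ is rigid. Apply $\Phi$ to the filtration from Lemma \ref{lemm:kronecker}, and pull it back along $X^i\to X^i/X^{i+2}$. This replaces the terms $i$ and $i+1$ by one or two new terms. The new root representations lie in the thick subcategory generated by $E_i$ and $E_{i+1}$, so the sequence remains exceptional. The filtration remains tight, and its weight has dropped by at least $1$.
\end{proof}

\subsection{From local to global}\label{subsec:gluing}
Now let $\K$ be arbitrary.

\begin{proof}[Proof {\normalfont(of Theorem \ref{theo:exc})}]
Objects of the form (2) are exceptional, and they satisfy (1) by Theorem \ref{theo:rank}.

Assume (1). For $E\in\mathcal{R}_Q$, let $Z_E$ be the sum of the values of $\cof([E,X]\otimes E\to X)$. Let $U_E$ be the open set of primes containing $Z_E$. Then $\pp\in U_E$ if and only if $X$ becomes equivalent to some $W\otimes E$ over $\K_\pp$, and such a $W$ is necessarily invertible.

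Proposition \ref{prop:local}, applied to the categories $\K_\pp^b$, shows that the sets $U_E$ partition the space of primes. By Fact \ref{fact:balmer}, only finitely many of them, say the $U_{E_j}$, are nonempty, and they are the supports of the summands in a decomposition $\one\simeq\bigoplus_j\one_j$. The object $\one_j\otimes Z_{E_j}$ lies in every prime, so it is zero. Hence
\[
X\simeq L\otimes\bigoplus_j\one_j\otimes E_j,\qquad L=\bigoplus_j\one_j\otimes[E_j,X].
\]
Since $L^\vee\otimes L\simeq[X,X]\simeq\one$, the object $L$ is invertible. In any expression (2) with distinct $E_j$, the summand $\one_j$ is determined by its support $U_{E_j}$, and $L$ is given by the formula above. This proves the last assertion.
\end{proof}

\section{The action on the repetitive quiver}\label{sec:action}

Let $\K$ have a rank, let $Q$ and $Q'$ be connected, and let $F\colon\K^Q\to\K^{Q'}$ be a linear equivalence. By Proposition \ref{prop:local}, there is a bijection $\overline F\colon\mathcal{R}_Q\to\mathcal{R}_{Q'}$ such that $F(E)$ is an invertible twist of $\overline F(E)$ for every $E$. We show that $\overline F$ preserves the transjective part and its mesh structure.

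\begin{theo}\label{theo:delta}
There is an isomorphism $f\colon\Delta_Q\to\Delta_{Q'}$ such that $\overline F(\bar x)=\overline{f(x)}$ for all vertices $x$.
\end{theo}

We need two lemmas.

\begin{lemm}\label{lemm:sources}
If $y\to x$ and $y'\to x$ are arrows of $\Delta$ and $\bar y=\bar y'$, then $y=y'$. Moreover, $\overline G_Q$ acts faithfully on the set of transjective root representations.
\end{lemm}

\begin{proof}
If $y=\tau^nv$, then $\C\otimes[P_y,P_x]$ is the value at $v$ of the shifted module $\C\otimes\tau^{-n}P_x$. So it is concentrated in one degree. That degree is $0$, because of the arrow $y\to x$. The same holds for $y'$. Hence $P_{y'}\simeq\Sigma^aP_y$ forces $a=0$, and then $y=y'$.

Faithfulness is clear in the non-Dynkin case, where $x\mapsto\bar x$ is injective. In the Dynkin case, let $f\in\Aut(\Delta)$ fix every $\bar x$. After composing with a power of $\sigma$, it fixes a vertex. If it fixes $x$, then it fixes the $\tau$-orbit of $x$ and, by the first assertion, the sources of all arrows ending at $x$. Since $Q$ is connected, $f$ is the identity.
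\end{proof}

\begin{lemm}\label{lemm:transjective}
The root representation $\overline F(\bar x)$ is transjective for some $x$.
\end{lemm}

\begin{proof}
Write $F(P_x)\simeq L_x\otimes E_x$ with $E_x=\overline F(\bar x)$, and suppose that no $E_x$ is transjective. Then $Q'$ is not Dynkin, and all $M_x=\C\otimes E_x$ are regular. It follows that $\tau E_x$ is a root representation, equal to $E_{\tau x}$, and that $\theta E_x$ is a lattice. By Lemma \ref{lemm:mesh},
\[
L_x\otimes\theta E_x\simeq\bigoplus_{y\to x}L_y\otimes E_y .
\]
Applying $\ud$, we see that the vectors $e_x=\dv E_x$ satisfy the mesh relations
\begin{equation}\label{eq:additive}
e_x+e_{\tau x}=\sum_{y\to x}e_y .
\end{equation}
The vectors $p_x$ of Euler characteristics of the $P_x$ satisfy the same relations. We claim that
\begin{equation}\label{eq:isometry}
\langle e_v,e_x\rangle=\langle p_v,p_x\rangle\qquad\text{for all }v\in Q_0\text{ and all }x.
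\end{equation}

Fix $v$. Let $U\subset Q_0$ be the set of vertices $u\neq v$ with a path to $v$, and put $T=(Q_0\setminus U)\cup\tau U$. A function satisfying the mesh relations is determined by its values on $T$. Indeed, $U$ is closed under predecessors. So the relations at the vertices $u\in U$, taken with successors first, determine the values on $Q_0$, and these determine all the others.

For $x\in T\setminus\{v\}$ we have $[P_v,P_x]=(P_x)_v=0$, by the choice of $U$ and acyclicity. Then $[E_v,E_x]=0$ over $\K$, so both sides of \eqref{eq:isometry} vanish. For $x=v$, both sides equal $1$. This proves the claim.

If $Q$ is Dynkin, take $x=\sigma v$. Then $e_x=e_v$ and $p_x=-p_v$, so \eqref{eq:isometry} gives $1=-1$. If $Q$ is not Dynkin, then \eqref{eq:isometry} gives, for $n\geq0$,
\[
\sum_{w\in Q_0}\dim_\C(\C\otimes\tau^{-n}P_w)=\sum_{v,w\in Q_0}\langle e_v,e_{\tau^{-n}w}\rangle\leq\sum_{v,w\in Q_0}\dim\Hom(M_v,\tau^{-n}M_w).
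\]
The right side is bounded by Fact \ref{fact:happel}(3). The left side tends to infinity, because the exceptional modules $\C\otimes\tau^{-n}P_w$ have pairwise distinct dimension vectors. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof {\normalfont(of Theorem \ref{theo:delta})}]
Suppose that $\overline F(\bar x)=\bar y$, so that $F(P_x)\simeq L\otimes P_y$ with $L$ invertible. Then $\overline F(\overline{\tau^nx})=\overline{\tau^ny}$ for all $n$. Lemma \ref{lemm:mesh} gives
\[
\bigoplus_{x'\to x}F(P_{x'})\simeq\bigoplus_{y'\to y}L\otimes P_{y'} .
\]
Every summand has the local ring $A$ as its endomorphism ring in the homotopy category. By the Krull-Schmidt theorem, there is a bijection between the arrows $x'\to x$ and the arrows $y'\to y$ under which $\overline F(\bar x')=\bar y'$. We call it the \emph{matching} at $(x,y)$.

Such a pair $(x,y)$ exists by Lemma \ref{lemm:transjective}. Since both quivers are connected, $\overline F$ restricts to a bijection between their transjective root representations. There are finitely many of these exactly in the Dynkin case. So either both quivers are Dynkin or neither is. If neither is, then $x\mapsto\bar x$ is injective for both, and $\overline F$ itself defines the required isomorphism.

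If both are Dynkin, their underlying graphs are trees. These are also the graphs of $\tau$-orbits of $\Delta_Q$ and $\Delta_{Q'}$. Start with one pair $(x_0,y_0)$ and put $f(\tau^nx_0)=\tau^ny_0$. Suppose that $f(x)$ is defined and that $x'\to x$ is an arrow with $x'$ in a new orbit. Let $f(x')$ be the source of the matching arrow ending at $f(x)$, and extend $\tau$-equivariantly.

As $Q$ is a tree, this defines a $\tau$-equivariant map $f$ that sends arrows to arrows and satisfies $\overline F(\bar x)=\overline{f(x)}$. By the matchings and Lemma \ref{lemm:sources}, $f$ is bijective on the arrows ending at each vertex. It therefore induces a covering between the two trees, which must be an isomorphism. Since $\tau$ acts freely, $f$ is an isomorphism.
\end{proof}

\begin{coro}\label{coro:morita}
Let $R\neq0$ be an $\mathbb{E}_\infty$-ring, and let $Q$ and $Q'$ be finite acyclic quivers. There is an $R$-linear equivalence $\Mod_R^Q\simeq\Mod_R^{Q'}$ if and only if $Q$ and $Q'$ are related by source and sink reflections.
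\end{coro}

\begin{proof}
Being related by reflections is equivalent to having isomorphic repetitive quivers, and it implies the existence of such an equivalence \cite[Theorem 3.17]{San25}. Conversely, restrict an equivalence to compact objects and localize at a prime of $\Perf(R)$. The result is a linear equivalence $F$ over a category with a rank.

Each $F(P_v)$ is a twist of a root representation, so it is supported on one connected component of $Q'$. Adjacent vertices give the same component, because $[P_w,P_v]\neq0$ for an arrow $v\to w$. The same applies to $F^{-1}$. So $F$ matches the components of $Q$ with those of $Q'$, and Theorem \ref{theo:delta} applies to each of them.
\end{proof}

\section{Computation of Picard groups}\label{sec:picard}

Let $\K$ be any coefficient category, and let $Q$ be connected with a chosen vertex $v_0$.

\begin{defi}
Let $\Pic^b_\K(Q)\subseteq\Pic_\K(Q)$ consist of the $F$ for which all $F(P_v)$ have locally bounded values. Let $\Pic^0_\K(Q)$ consist of the $F$ for which $F(P_v)\simeq L_v\otimes P_v$ for all $v$, with $L_v$ invertible.
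\end{defi}

Let $F\in\Pic^b_\K(Q)$, and let $X$ have locally bounded values. Then so do $F(X)$ and $F^{-1}(X)$. Indeed, $F(X)$ is built from the objects $X_v\otimes F(P_w)$, and $F^{-1}(X)_v\simeq[FP_v,X]$. Hence $\Pic^b_\K(Q)$ is a subgroup, and it contains the subgroup $\Pic^0_\K(Q)$.

\subsection{Autoequivalences fixing the projectives}
We first define the classical group that appears in the answer.

\begin{cons}\label{cons:out}
For a commutative ring $A$, let $\Out_Q(A)$ be the group of isomorphism classes of $A$-linear autoequivalences $\phi$ of $\proj AQ$ such that $\phi(P_v)\cong L_v\otimes_AP_v$ for line bundles $L_v$ with $L_{v_0}\cong A$.

This group is explicit. Let $m_{vw}$ be the number of arrows $v\to w$. Given the $L_v$, the functor $\phi$ is specified by sending each arrow $v\to w$ to a combination of paths from $v$ to $w$ with coefficients in $\Hom_A(L_w,L_v)$. Filtering by path length, we see that $\phi$ is an equivalence if and only if the coefficients of the arrows define isomorphisms $L_w^{m_{vw}}\to L_v^{m_{vw}}$.

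Let $\Aut_Q(A)$ be the group of $A$-algebra automorphisms of $AQ$ fixing each vertex idempotent. We obtain an exact sequence
\begin{equation}\label{eq:out}
(A^\times)^{Q_0}\longrightarrow\Aut_Q(A)\longrightarrow\Out_Q(A)\longrightarrow\mathrm{Pic}(A)^{Q_0}.
\end{equation}
The first map is conjugation. The image of the last map consists of the families with $L_{v_0}\cong A$ and $L_v^{m_{vw}}\cong L_w^{m_{vw}}$ for all $v,w$.

Suppose that no arrow is parallel to another path. Then all $L_v$ are trivial and $\Aut_Q(A)=(A^\times)^{Q_1}$. Hence $\Out_Q(A)\cong(A^\times)^{b}$, where $b=|Q_1|-|Q_0|+1$. In particular, $\Out_Q(A)$ is trivial for trees.
\end{cons}

\begin{prop}\label{prop:pic0}
There is a natural isomorphism $\Pic^0_\K(Q)\cong\Pic(\K)\times\Out_Q(A)$.
\end{prop}

\begin{proof}
Twisting gives a central homomorphism $\Pic(\K)\to\Pic^0_\K(Q)$, with retraction $F\mapsto L_{v_0}$. It remains to identify the kernel $N$ of this retraction with $\Out_Q(A)$.

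The retracts of the objects $\one^r$ form a monoidal subcategory of $h\K$ equivalent to $\proj A$. The object $[P_w,P_v]$ is a sum of copies of $\one$ indexed by the paths from $v$ to $w$. So the retracts of finite sums of the $P_v$ form a subcategory $\mathcal{P}\subset h(\K^Q)$ equivalent to $\proj AQ$.

Let $F\in N$. For an arrow $v\to w$ we have $[P_w,P_v]\simeq\one^r$ with $r>0$, and therefore $L_w^\vee\otimes L_v\otimes\one^r\simeq\one^r$. Thus $L_w^\vee\otimes L_v$ is a line bundle over $A$. By connectedness, so is every $L_v$. Hence $F$ restricts to an autoequivalence of $\mathcal{P}$, and we get a homomorphism $N\to\Out_Q(A)$. It is injective, because isomorphisms between diagrams $Q^{\mathrm{op}}\to h(\K^Q)$ lift to equivalences.

Conversely, let $\phi\in\Out_Q(A)$. Lift the diagram $(\phi P_v)_v$ to $\K^Q$, and let $F$ be the corresponding linear functor. The maps $[P_w,P_v]\to[FP_w,FP_v]$ are morphisms in $\proj A$ that are bijective on $\pi_0$. So they are equivalences, and $F$ is fully faithful. Its image is closed under tensoring with $\K$, so it contains every $P_v$. Hence $F$ is an equivalence, and it restricts to $\phi$.
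\end{proof}

\subsection{The structure theorem}
Applying Fact \ref{fact:sanchez} on each piece of a decomposition of $\K$ gives a homomorphism
\[
\varphi\colon C(A,G_Q)\longrightarrow\Pic^b_\K(Q).
\]

\begin{theo}\label{theo:main}
Let $Q$ be a connected finite acyclic quiver, $\K$ a coefficient category, and $A=\pi_0\End(\one)$. There is an exact sequence, natural in $\K$,
\[
1\longrightarrow\Pic(\K)\times\Out_Q(A)\longrightarrow\Pic^b_\K(Q)\xrightarrow{\ q\ }C(A,\overline G_Q)\longrightarrow1 .
\]
\begin{enumerate}
\item If $Q$ is not Dynkin, then $\varphi$ splits it, so that
\[
\Pic^b_\K(Q)\cong\bigl(\Pic(\K)\times\Out_Q(A)\bigr)\rtimes C(A,\Aut(\Delta)).
\]
\item If $Q$ is Dynkin, then
\[
\Pic^b_\K(Q)\cong\bigl(\Pic(\K)\times C(A,G_Q)\bigr)\big/\bigl\{(\Sigma^{-n}\one,\sigma^n)\mid n\in C(A,\Z)\bigr\}.
\]
\end{enumerate}
If $\K=\Perf(R)$ for an arbitrary $\mathbb{E}_\infty$-ring $R$, then $\Pic^b_\K(Q)=\Pic_R(Q)$.
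\end{theo}

\begin{proof}
Let $F\in\Pic^b_\K(Q)$. By Theorem \ref{theo:exc}, we can split $\K$ into finitely many nonzero pieces, on each of which every $F(P_v)$ is an invertible twist of a single root representation $E_v$.

Fix a piece and a prime $\pp$ of it. Then $F$ induces a linear autoequivalence of $(\K_\pp^b)^Q$. Theorem \ref{theo:delta} gives $f\in\Aut(\Delta)$ with $E_v=\overline{f(v)}$ for all $v\in Q_0$. Both $F$ and $f$ commute with $\tau$. So, on the whole piece, $F(P_x)$ is an invertible twist of $P_{f(x)}$ for every $x$.

By Lemma \ref{lemm:sources} and the uniqueness in Theorem \ref{theo:exc}, this property determines the class of $f$ in $\overline G_Q$. These classes define $q(F)\in C(A,\overline G_Q)$. The same property shows that $q$ is a homomorphism, natural in $\K$, with kernel $\Pic^0_\K(Q)$. Proposition \ref{prop:pic0} identifies this kernel. By Fact \ref{fact:sanchez}, the composite $q\varphi$ is the projection $C(A,G_Q)\to C(A,\overline G_Q)$. So $q$ is surjective.

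If $Q$ is not Dynkin, then $\overline G_Q=\Aut(\Delta)$, which proves (1).

If $Q$ is Dynkin, then $\Out_Q(A)$ is trivial. The functor $\Sigma^{-1}\varphi_\sigma$ fixes each $P_v$, so $\varphi_\sigma=\Sigma$. Since $\Pic(\K)$ is central, $(L,g)\mapsto L\otimes\varphi_g$ is a surjective homomorphism. An element of its kernel has $g=\sigma^n$ for some $n\in C(A,\Z)$, and then $L\simeq\Sigma^{-n}\one$. This proves (2).

The last assertion is Corollary \ref{coro:perf}.
\end{proof}

\begin{rema}\label{rema:disconnected}
Let $Q$ have connected components $Q^1,\dots,Q^c$. Let $\Pi$ be the group of permutations of the components that preserve the isomorphism type of the repetitive quiver. By Theorem \ref{theo:exc} and the argument of Corollary \ref{coro:morita}, an autoequivalence permutes the components locally on $\Spec A$, through elements of $\Pi$. Choose reflection equivalences from each component to a fixed representative of its type. We obtain
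\[
\Pic_R(Q)\cong\Bigl(\prod_i\Pic_R(Q^i)\Bigr)\rtimes C(A,\Pi).
\]
\end{rema}

\begin{coro}\label{coro:connective}
Let $R\to R'$ be a map of $\mathbb{E}_\infty$-rings that is bijective on $\pi_0$. Then $\Pic_R(Q)\to\Pic_{R'}(Q)$ has the same kernel and cokernel as $\Pic(R)\to\Pic(R')$. In particular, if $R$ is connective, then
\[
\Pic_R(Q)\xrightarrow{\ \cong\ }\Pic_{\mathcal{D}(\pi_0R)}(Q).
\]
The last statement also holds for disconnected $Q$.
\end{coro}

\begin{proof}
Compare the two exact sequences. For connective $R$, the map $\Pic(R)\to\Pic(H\pi_0R)$ is bijective \cite[Section 2.4]{MS16}. For disconnected $Q$, use Remark \ref{rema:disconnected}.
\end{proof}

Suppose that $\Spec A$ is connected, that $\mathrm{Pic}(A)=0$, and that $\Pic(R)\cong\Z/N$ is generated by $\Sigma R$, with $N\geq0$. Then $\Out_Q(A)$ is the subgroup fixing every $P_x$. It is normalized by $\varphi(G_Q)$, and Theorem \ref{theo:main} becomes
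\begin{equation}\label{eq:cyclic}
\Pic_R(Q)\cong\Out_Q(A)\rtimes\bigl(G_Q/\langle\sigma^N\rangle\bigr).
\end{equation}
For a field, this is the theorem of Miyachi and Yekutieli.

\begin{coro}\label{coro:spectral}
For every connected finite acyclic quiver $Q$,
\[
\Pic_\Sp(Q)\xrightarrow{\ \cong\ }\Pic_{\mathcal{D}(\Z)}(Q)\cong\Out_Q(\Z)\rtimes G_Q .
\]
For a field $k$, the map $\Pic_\Sp(Q)\to\Pic_{\mathcal{D}(k)}(Q)$ is an isomorphism if and only if either $Q$ is a tree, or $k=\FF_3$ and no arrow of $Q$ is parallel to another path.
\end{coro}

\begin{proof}
Apply \eqref{eq:cyclic} with $N=0$ to $\Sph$, $\Z$ and $k$. It remains to decide when $\Out_Q(\Z)\to\Out_Q(k)$ is bijective. If no arrow is parallel to another path, this map is $(\Z^\times)^b\to(k^\times)^b$. It is bijective exactly when $b=0$ or $k=\FF_3$.

Otherwise, let an arrow $a$ be parallel to a path $\pi\neq a$. Let $u_t$ be the automorphism that sends $a$ to $a+t\pi$ and fixes the other arrows. The image of $(A^\times)^{Q_0}$ in \eqref{eq:out} consists of rescalings of the arrows. So in characteristic $p>0$, the class of $u_p$ is a nontrivial element of the kernel.

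In characteristic $0$, the class of $u_{1/2}$ is not in the image. Indeed, suppose that an integral automorphism sends $a$ to $c(a+\pi/2)$ and rescales the other arrows. Invertibility over $\Z$ forces $c=\pm1$, and then $c/2\notin\Z$.
\end{proof}

\begin{examples}
\begin{enumerate}
\item For $m\geq2$, we have $\Aut(\Delta_{K_m})\cong\Z$. Therefore
\[
\Pic_\Sp(K_m)\cong\bigl((\mathrm{GL}_m(\Z)/\pm1)\rtimes\Z\bigr)\times\Z .
\]
\item Formula \eqref{eq:cyclic} applies to $KU$, $KO$ and $\mathrm{TMF}$. Here $N=2,8,576$ and $A=\Z,\Z,\Z[j]$, respectively \cite{MS16}. None of these rings maps to a field, and $\varphi$ is not injective for them. For $Q=A_2$ we have $G_Q\cong\Z$ with $\sigma=3$, so $\Pic_{KO}(A_2)\cong\Z/24$.
\end{enumerate}
\end{examples}

\subsection{Unbounded autoequivalences}
Finally, we show that boundedness cannot be dropped for general coefficients.

\begin{prop}\label{prop:sharp}
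There is a local coefficient category $\K$ such that $\Pic^b_\K(Q)\neq\Pic_\K(Q)$ for every connected non-Dynkin quiver $Q$. For each such $Q$, the category $\K^Q$ contains an exceptional object that is not of the form in Theorem \ref{theo:exc}(2).
\end{prop}

\begin{proof}
Let $\mathcal{U}$ be a nonprincipal ultrafilter on $\mathbb{N}$, and consider the ultrapower
\[
\K=\varinjlim_{I\in\mathcal{U}}\ \prod_{n\in I}\Perf(\C).
\]
Its objects are sequences $(V_n)_n$. Tensor products, duals and cofibers are computed componentwise, and an object is zero if and only if $\mathcal{U}$-almost all of its components are. So $\K$ is a local coefficient category.

Since $Q$ is finite, $\K^Q$ is the ultrapower of $\Perf(\C)^Q$. The sequence $F=(\tau^{-n})_n$ is a linear autoequivalence of it, so $F(P_v)$ is exceptional.

The unit of $\K$ is indecomposable, and almost all components of an invertible object have total dimension $1$. Hence almost all components of an object of the form in Theorem \ref{theo:exc}(2) have the same total dimension. But the dimension of $\C\otimes\tau^{-n}P_v$ tends to infinity. So $F(P_v)$ is not of that form, and $F\notin\Pic^b_\K(Q)$.
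\end{proof}

\end{document}
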